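\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[sc]{mathpazo}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Near-Optimal Load Balancing\\ Under Arbitrary Compatibility Constraints}
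\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to logarithmic factors, the smallest mean response time that can be achieved under task-server compatibility constraints. The system has $N$ servers, any number of task types with arbitrary Poisson arrival rates, and an arbitrary compatibility graph of maximum degree $\Delta$. Service times are exponential, with rates that may depend on both the type and the server and lie within a constant factor of one another. The load is any number $1-\eps<1$.

We give a convex program of polynomial size whose value is within a factor $O(\log(\Delta/\eps))$ of the optimal mean number of tasks. The optimum is over all non-anticipating policies, including those with central queues, preemption and migration. A solution of the program yields a policy that dispatches every task on arrival and is within a factor $O(\log^2(\Delta/\eps))$ of optimal. These factors do not depend on $N$, and no expansion or resource pooling condition is needed.

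When the service rates depend only on the server, the optimum is within a power of $\log(1/\eps)$ of $\min\sum_v\rho_v/\kappa_v$. Here the minimum is over static routings, $\rho_v$ is the utilization of server $v$, and $\kappa_v$ is a minimum cut between $v$ and the idle capacity of the system. Thus, up to logarithmic factors, it is connectivity rather than expansion that decides whether a sparse system can match a fully flexible one.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

In a large service system, a task can usually be processed only by the few servers that hold its data. The admissible pairs form a bipartite graph between task types and servers. Two basic questions are how much delay a given graph forces on the system, and how tasks should be assigned so that little more is incurred.

Rutten and Mukherjee~\cite{RM23} studied the JSQ($d$) policy in this setting, with identical servers, equal arrival rates and a fixed load. They showed that graphs with an expansion property, which they call proportional sparsity, and a subcriticality condition have the same large-system limit as the complete bipartite graph. They named graphs without expansion and heterogeneous rates as the next cases to understand. Both have since been studied at fixed load~\cite{RM24,WZS20,ZMW24}.

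At a fixed load $1-\eps$, even static random routing has mean response time $O(1/\eps)$, whatever the graph. The graph changes the order of the delay only when $\eps$ is small. Heavy-traffic theory covers the limit $\eps\to0$ for a fixed graph, typically under a complete resource pooling condition that makes the system act as one server~\cite{HL99,BW05,MS04,Stolyar05}. A system that is large, sparse and highly loaded falls under neither theory. It can have bottlenecks of many sizes at once, and groups of servers may share work well over some time scales and poorly over others. To our knowledge, the order of the optimal delay of such a system was not known, and no efficiently computable policy was known to be within a polylogarithmic factor of optimal.

\subsection{Our contributions}

We answer both questions up to logarithmic factors. All our bounds are non-asymptotic. The results fall into two groups.\\

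\noindent
\textbf{(1) Arbitrary graphs and heterogeneous rates.}
We associate with each system a second-order cone program, the \emph{delay program} (Definition~\ref{def:program}). Its variables are a static routing and a plan for spreading an excess of work at any one server over the network, at each dyadic time scale. Theorem~\ref{th:main} shows that its value equals the optimal mean number of tasks up to one logarithmic factor in each direction. The upper bound is attained by the \emph{linear response policy} (Definition~\ref{def:policy}). This policy perturbs static routing probabilities by a clipped linear function of the recent fluctuations at the servers.

The main step is the lower bound. It says that no policy, however nonlinear, does much better than a linear one. We correlate the actions and queue lengths of an arbitrary policy with the past randomness in the service process. Conservation of work forces these correlations to satisfy the linear constraints of the program. The program measures them in Euclidean norms, whereas we only know the first moments of the actions and queues. A level-one inequality passes from one to the other at a logarithmic price that does not depend on the dimension.\\

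\noindent
\textbf{(2) Server-dependent rates.}
Suppose that arrival rates depend on the type and service rates on the server, which is the extension proposed in~\cite{RM23}. Theorem~\ref{th:cut} then gives a combinatorial answer: take the M/M/1 formula $\rho/(1-\rho)$ at each server and replace $1-\rho$ by a minimum cut. Two consequences follow. Every connected biregular graph of bounded degree is within a factor $O(\log^2(1/\eps))$ of full flexibility in the homogeneous model. For arbitrary arrival rates, the same is achieved by a graph with at most $2(M+N)$ edges, where $M$ is the number of types.

\subsection{Related works}

Mean-field limits for load balancing on graphs were obtained in~\cite{MBL18,BMW19,RM23}. They were extended to spatial graphs with diverging degrees in~\cite{RM24} and to heterogeneous clusters in~\cite{ZMW24}. Weng, Zhou and Srikant~\cite{WZS20} prove asymptotic optimality of speed-aware policies on well-connected graphs, also when the load tends to one at a suitable rate. Tsitsiklis and Xu~\cite{TX17} obtain vanishing queueing delay on expanders of degree $\gg\ln N$. These results are sharper than ours in the regimes they cover, as are the heavy-traffic results~\cite{HL99,BW05,MS04,Stolyar05}. Each of them restricts the graph or the relation between its size and the load.

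The closest work on the side of the policy is that of Bansal and Feldheim~\cite{BF22} on graphical balls-into-bins. For the greedy rule, Peres, Talwar and Wieder~\cite{PTW15} had bounded the gap between bin loads in terms of expansion. Bansal and Feldheim gave a non-greedy rule whose gap on a regular graph is the degree divided by the edge connectivity, up to a power of $\log N$. Okechukwu sharpened the logarithmic factors~\cite{Oke26b} and proved a lower bound of order $\sqrt N$ on the cycle for rules restricted to local information~\cite{Oke26a}. The idea of superposing small routing biases at many scales, and the insight that connectivity is then what matters, come from~\cite{BF22}. Corollary~\ref{cor:regular} is a queueing counterpart of their theorem with no dependence on $N$ in the logarithms. In their model there are no departures, a ball weighs the same in every bin, and the mean routing is given. Here the mean routing must be optimized, the work of a task depends on where it is sent, and the comparison is with the optimum of each instance.

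Lower bounds from identities that hold under every policy are the basis of the achievable region method~\cite{BPT94,KK94}. Our lower bound is in that tradition, but it uses products of queue lengths with filtered noise in place of quadratic functions of the queue lengths. That the design of a linear controller is a convex problem in its impulse response is classical~\cite{BB91}. Lemma~\ref{lem:level} is a Poisson version of the level-one inequality for Boolean functions; see~\cite{Tal96} and~\cite[Section 5.4]{OD14}.

\subsection{Notation and organization}

Section~\ref{sec:model} describes the model and Section~\ref{sec:results} states the results. Section~\ref{sec:proofs} proves the main theorem, and Section~\ref{sec:conclusion} lists open questions. Statements marked $(\bigstar)$ are proved in the appendix.

We write $\|\cdot\|$ for the Euclidean norm, $I$ for the identity matrix and $A_i$ for row $i$ of a matrix $A$. The letters $C$ and $c$ denote positive constants that may change from line to line. They depend only on the bound $K$ on the ratio of service rates, introduced below.

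\section{Model description}\label{sec:model}

There is a set $V$ of $N$ servers and a set $W$ of $M$ task types. The compatibility graph $G=(V,W,E)$ is bipartite and has maximum degree $\Delta$, taken over both sides. Tasks of type $w$ arrive as a Poisson process of rate $\lambda_w>0$, independently over types, and $\Lambda=\sum_w\lambda_w$. If $wv\in E$, server $v$ can process type $w$, and the service time is exponential with rate $\mu_{wv}\in[1/K,1]$ and mean $m_{wv}=1/\mu_{wv}$. We treat idleness as an extra type $0\notin W$ and put $\bar E=E\cup\{0v:v\in V\}$. Sums over $w$ run over $W$, and terms indexed by non-edges are zero.\\

\noindent
\textbf{Flows and load.}
A \emph{flow} is an element of
\[
\cX=\Big\{x\in[0,\infty)^{\bar E}\ \Big|\ \sum_v x_{wv}=\lambda_w\ \ \forall w\in W,\quad x_{0v}+\sum_w m_{wv}x_{wv}=1\ \ \forall v\in V\Big\}.
\]
Here $x_{wv}$ is the rate at which $v$ handles type $w$, and $x_{0v}$ is the fraction of time it is idle. The utilizations $\rho_v(x)=1-x_{0v}$ satisfy
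\begin{equation}\label{eq:util}
\Lambda\le\sum_v\rho_v(x)\le K\Lambda .
\end{equation}
The \emph{slack} of the system is $\eps=\max_{x\in\cX}\min_v x_{0v}$, so the load is $1-\eps$. We assume the usual subcriticality condition that $\cX$ is nonempty and $\eps>0$. Fix a maximizer $x^\circ$. For any flow $x$, the flow $\bar x=(x+x^\circ)/2$ satisfies $\bar x\ge x/2$ and $\bar x_{0v}\ge\eps/2$. We set
\[
L_0=1+\ln(1/\eps),\qquad L=1+\ln(\Delta/\eps).
\]

\noindent
\textbf{Policies.}
The system starts empty, and $Q_w(t)$ is the number of type-$w$ tasks present at time $t$. Each server has a unit-rate Poisson clock. The arrival processes and the clocks are independent Poisson processes with respect to a filtration $(\cF_t)$, which may carry further randomness. A \emph{policy} $\Pi$ is a predictable process $s(t)\in[0,\infty)^{\bar E}$ with
\begin{equation}\label{eq:admissible}
s_{0v}(t)+\sum_w m_{wv}s_{wv}(t)=1\quad\forall v\in V,\qquad \sum_v m_{wv}s_{wv}(t)\le Q_w(t-)\quad\forall w\in W.
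\end{equation}
Thus $m_{wv}s_{wv}(t)$ is the share of its effort that $v$ gives to type $w$. When the clock of $v$ rings, at most one task leaves, and it is of type $w$ with probability $s_{wv}(t)$.

Since service times are exponential, this describes every rule that does not know future arrivals or service times. Tasks may wait in central queues, share servers, be preempted and migrate. We call $\Pi$ a \emph{dispatching policy} if each task is assigned irrevocably to a server on arrival and each server works on its own queue in FCFS order. The cost of a policy and the optimal cost are
\[
J(\Pi)=\limsup_{t\to\infty}\frac1t\int_0^t\sum_w\E Q_w(u)\diff u,\qquad J^*=\inf_\Pi J(\Pi).
\]
By Little's law, $J(\Pi)/\Lambda$ is the mean response time.

\section{Main results}\label{sec:results}

\subsection{Arbitrary graphs and heterogeneous rates}

\noindent
\textbf{The delay program.}
Suppose server $k$ has one unit of excess work. The system can respond by sending $F_{wv,k}$ extra tasks of type $w$ to server $v$, and by letting $v$ idle for an extra time $F_{0v,k}$. These numbers may be negative. They form a matrix $F\in\R^{\bar E\times V}$, which we call \emph{balanced} if its rows satisfy $\sum_vF_{wv}=0$ for every $w\in W$. Define $RF\in\R^{V\times V}$ by
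\[
(RF)_v=F_{0v}+\sum_w m_{wv}F_{wv}.
\]
Column $k$ of $I+RF$ shows where the excess lies after the response.

Let $T_*$ be the smallest power of two that is at least $16/\eps^2$, and let $\cT=\{16,32,\dots,T_*\}$, so that $|\cT|\le CL_0$. For a family $f=(f^T)_{T\in\cT}$ of vectors in $\R^V$, put
\[
\|f\|_-=\Big(\sum_{T}T^{-1}\|f^T\|^2\Big)^{1/2},\qquad \|f\|_+=\Big(\sum_{T}T\|f^T\|^2\Big)^{1/2}.
\]
A \emph{plan} is a family $F=(F^T)_{T\in\cT}$ of balanced matrices. One should think of $F^T$ as the response that has been completed $T$ time units after the excess appeared.

\begin{definition}[Delay program]\label{def:program}
A flow $x$ and a plan $F$ form a feasible pair if $\|F_e\|_-\le x_e$ for all $e\in\bar E$. The value of the pair is
\[
\Psi(x,F)=\Lambda+\sum_{v\in V}\big\|(I+RF)_v\big\|_+ ,
\]
and $\Psi$ denotes the minimum value over all feasible pairs.
\end{definition}

To interpret the norms, imagine that each server generates white noise and that the responses are added up. Then $\|F_e\|_-$ is the order of the fluctuation in the rate on edge $e$, which should not exceed the mean rate $x_e$. Likewise, $\|(I+RF)_v\|_+$ is the order of the fluctuation in the workload of $v$.\\

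\noindent
\textbf{The policy.}
Let $(x,F)$ be feasible. Put $\beta=C_0L_0$ and $H=2\beta T_*$, where $C_0\ge1$ is a constant, depending only on $K$, that is fixed in Section~\ref{sec:upper}. Let $F^\circ$ be the balanced matrix with rows $F^\circ_{0v}=-I_v$ and all other rows zero, so that $I+RF^\circ=0$. Define $F(\tau)$ for $\tau\ge0$ by linear interpolation between the values
\[
F(\tau)=0\quad(\tau\le8\beta),\qquad F(\beta T)=F^T\quad(T\in\cT),\qquad F(\tau)=F^\circ\quad(\tau\ge H).
\]

\begin{definition}[Linear response policy]\label{def:policy}
A type-$w$ task arriving at time $t$ joins the FCFS queue of server $v$ with probability $a_{wv}(t)/\lambda_w$, where $a(t)$ is computed as follows. Let $Y_v(t)$ be the sum of the mean service times of the tasks at $v$, and let
\begin{equation}\label{eq:noise}
\zeta_v(t)=Y_v(t)-\int_0^t\Big(\sum_w m_{wv}a_{wv}(u)-\ind\{Y_v(u)>0\}\Big)\diff u
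\end{equation}
be its cumulative deviation from its drift. Put $\delta(t)=\int_0^tF'(t-u)\diff\zeta(u)\in\R^{\bar E}$. Let $\tilde\delta_{wv}(t)$ be the point of $[-\bar x_{wv}/2,\bar x_{wv}/2]$ nearest to $\delta_{wv}(t)$. Then
\begin{equation}\label{eq:rates}
a_{wv}(t)=\bar x_{wv}+\tilde\delta_{wv}(t)-\frac{\bar x_{wv}}{\lambda_w}\sum_{k\in V}\tilde\delta_{wk}(t).
\end{equation}
\end{definition}

We have $0\le a_{wv}\le2\bar x_{wv}$ and $\sum_va_{wv}=\lambda_w$. Also, $a(t)$ uses only observations up to time $t-8\beta$. The policy is therefore well defined. Since $F'$ is piecewise constant, $\delta(t)$ is a linear function of the increments of $\zeta$ over $|\cT|+1$ past windows.

\begin{theorem}\label{th:main}
For every subcritical system and every feasible pair $(x,F)$, the linear response policy $\Pi$ built from $(x,F)$ satisfies
\[
\frac{\Psi}{CL}\ \le\ J^*\ \le\ J(\Pi)\ \le\ CL_0\,\Psi(x,F).
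\]
For rational data, a pair with $\Psi(x,F)\le2\Psi$ can be found in polynomial time. The resulting dispatching policy satisfies $J(\Pi)\le CL_0L\,J^*$.
\end{theorem}

The proof is given in Section~\ref{sec:proofs}.

\begin{remark}
The optimum $J^*$ allows central queues, preemption and migration, and $\Pi$ uses none of them. On every graph and at every load, these features together are therefore worth at most a factor $CL_0L$ in mean response time.
\end{remark}

\subsection{Server-dependent rates}

Now let $\mu_{wv}=\mu_v$ for all $wv\in E$. View a flow $x$ as capacities on the undirected graph with nodes $V\cup W\cup\{0\}$ and edges $\bar E$. For $S\subseteq V\cup W$, let $\cut_x(S)$ be the total capacity of the edges with exactly one end in $S$. Define
\[
\kappa_v(x)=\min_{S\subseteq V\cup W:\ v\in S}\cut_x(S),\qquad \Phi=\min_{x\in\cX}\sum_{v\in V}\frac{\rho_v(x)}{\kappa_v(x)} .
\]
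Thus $\kappa_v(x)$ is the minimum cut between $v$ and the idle node, and $1-\rho_v(x)\le\kappa_v(x)\le1$.

\begin{theorem}[$\bigstar$]\label{th:cut}
If the service rates depend only on the server, then
\begin{equation}\label{eq:cutformula}
\frac{\Phi}{CL_0}\le J^*\le CL_0^{5/2}\,\Phi .
\end{equation}
Moreover, for every flow $x$,
\begin{equation}\label{eq:mincut}
\frac{J^*}{\Lambda}\le\frac{CL_0^2}{\min_v\kappa_v(x)} .
\end{equation}
Both upper bounds are achieved by linear response policies.
\end{theorem}

With unit service rates and $\Lambda=(1-\eps)N$, the fully flexible system is an M/M/$N$ queue, whose mean response time is of order $1+1/(N\eps)$. By~\eqref{eq:cutformula}, a graph with slack $\eps$ matches this up to a power of $L_0$ if and only if $\Phi/\Lambda$ does. We first apply the theorem to the model of~\cite{RM23}.

\begin{corollary}[$\bigstar$]\label{cor:regular}
Let $\mu_{wv}=1$ and $\lambda_w=\lambda N/M$, with $1/2\le\lambda<1$ and $N\ge2$. Let $G$ be connected and biregular with server degree $D$, and let $k_G\ge1$ be the least number of edges whose removal separates two servers. Then $\eps=1-\lambda$ and
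\[
c_\Delta\Big(L_0+\frac1{N\eps}\Big)\le\frac{J^*}{\Lambda}\le CL_0^2\Big(\frac{D}{k_G}+\frac1{N\eps}\Big),
\]
where $c_\Delta>0$ depends only on $\Delta$.
\end{corollary}

For bounded degree and $N\ge1/\eps$, the optimal mean response time thus has order between $\log(1/\eps)$ and $\log^2(1/\eps)$, whether $G$ is a ring, a grid or an expander. The next corollary concerns design. Its graph is a version of the long chain of Jordan and Graves~\cite{JG95}.

\begin{corollary}[$\bigstar$]\label{cor:design}
Take any arrival rates and any server rates $\mu_v\in[1/K,1]$ with $\Lambda=(1-\eps)\sum_v\mu_v$, $\eps>0$. There are a compatibility graph with at most $2(M+N)$ edges and a dispatching policy on it whose cost is at most $CL_0^2$ times the optimal cost on the complete bipartite graph.
\end{corollary}

\begin{remark}\label{rem:tight}
The factor $L_0$ in the bound $J^*\le CL_0\Psi$ cannot be reduced. Let the types be the edges of a $3$-regular graph on $V$ whose Laplacian $\mathcal L$ has spectral gap bounded away from zero. Take rates as in Corollary~\ref{cor:regular}, with $N\ge\eps^{-2}$, so that $J^*\ge cNL_0$. For $w=\{u,v\}$ and all $T$, put $F^T_{wv}=(I_u-I_v)\mathcal L^{+}$ and $F^T_{0v}=-(1/N,\dots,1/N)$, where $\mathcal L^+$ is the pseudoinverse. Then $I+RF^T=0$, and $\|F_e\|_-\le Cx_e$ for the uniform flow. Lemma~\ref{lem:slow} below gives $\Psi\le CN$.
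\end{remark}

\section{Proofs}\label{sec:proofs}

The proof of Theorem~\ref{th:main} has three steps. Section~\ref{sec:prelim} gives two preliminary lemmas. Section~\ref{sec:lower} extracts a feasible pair from an arbitrary policy. Section~\ref{sec:upper} bounds the cost of the linear response policy. They are combined in Section~\ref{sec:combine}.

\subsection{Preliminary lemmas}\label{sec:prelim}

The first lemma is a standard exponential moment bound.

\begin{lemma}\label{lem:exp}
Let $(Z_k)_{k\in V}$ be compensated jump processes with bounded jump intensities, no two of which jump together. Suppose their jumps are at most $B$ in absolute value and their predictable quadratic variations grow at rate at most $\sigma^2$. If $h_k$ are deterministic functions with $|h_k|\le1/B$, then for $t_0\le t$,
\[
\E\Big[\exp\Big(\sum_k\int_{t_0}^th_k\diff Z_k\Big)\ \Big|\ \cF_{t_0}\Big]\le\exp\Big(\sigma^2\sum_k\int_{t_0}^th_k(u)^2\diff u\Big).
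\]
\end{lemma}

\begin{proof}
Let $\nu_k(u,\diff y)$ be the intensity of jumps of $Z_k$ of size $y$. The exponential of
\[
\sum_k\int_{t_0}^th_k\diff Z_k-\sum_k\int_{t_0}^t\!\int\big(e^{h_k(u)y}-1-h_k(u)y\big)\,\nu_k(u,\diff y)\diff u
\]
is a nonnegative local martingale in $t$, hence a supermartingale. Now use $e^z-1-z\le z^2$ for $|z|\le1$.
\end{proof}

The second lemma says that a plan that is too fast can be slowed down, and that lightly loaded servers cost nothing. By~\eqref{eq:util}, at most $4K\Lambda$ servers have $\rho_v(x)>1/4$.

\begin{lemma}\label{lem:slow}
Let $x$ be a flow and $F$ a plan with $\|F_e\|_-\le\alpha x_e$ for all $e\in\bar E$, where $\alpha\ge1$. Then
\[
\Psi\le C\alpha\Big(\Lambda+\sum_{v:\ \rho_v(x)>1/4}\|(I+RF)_v\|_+\Big).
\]
\end{lemma}

\begin{proof}
We may assume that $\alpha$ is a power of two. Put $\tilde F^T=F^{T/\alpha^2}$ if $T\ge16\alpha^2$, and $\tilde F^T=0$ otherwise. Then $\|\tilde F_e\|_-\le x_e$ and
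\[
\|(I+R\tilde F)_v\|_+^2\le16\alpha^2+\alpha^2\|(I+RF)_v\|_+^2 .
\]
For each $v$ with $\rho_v(x)\le1/4$, replace $\tilde F_{0v}$ by $-I_v-\sum_wm_{wv}\tilde F_{wv}$. This makes $(I+R\tilde F)_v$ vanish and changes no other row. The new row has $\|\cdot\|_-$ norm at most $8^{-1/2}+\rho_v(x)\le3/4\le x_{0v}$, so the pair is still feasible.
\end{proof}

\subsection{Every policy yields a plan}\label{sec:lower}

Fix a policy with cost $J<\infty$. Choose $t_n\to\infty$ with $\sum_w\E Q_w(t_n)\le J+1$. For a process $f$, write
\[
\avg f=\lim_{n\to\infty}\frac1{t_n}\int_0^{t_n}\E f(t)\diff t .
\]
We use finitely many such averages, all bounded, and pass to a subsequence along which they exist. Then $\sum_w\avg{Q_w}\le J$. Put $x_e=\avg{s_e}$. Since $\E Q_w(t_n)/t_n\to0$, we have $\sum_vx_{wv}=\lambda_w$, so $x$ is a flow. The second condition in~\eqref{eq:admissible} gives
\begin{equation}\label{eq:JLambda}
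J\ge\Lambda .
\end{equation}

Let $\xi_k(t)$ be the number of rings of the clock of server $k$ by time $t$, minus $t$. For $T\in\cT$ with $T\ge2L$, define the filtered noise
\[
X^T_k(t)=\int_0^te^{-(t-u)/T}\diff\xi_k(u).
\]
It has mean zero and variance at most $T/2$, and $\diff X_k^T=\diff\xi_k-T^{-1}X^T_k\diff t$. For a real process $f$, let $\avg{fX}$ denote the family with entries $\avg{fX^T_k}$. Until the last step of this subsection, all families and norms are restricted to the scales $T\ge2L$. Put $\eta=\eps/\Delta^2$.

\begin{lemma}[Level-one inequality]\label{lem:level}
If $|f(t)|\le B$ for all $t$, then $\|\avg{fX}\|_-\le8\sqrt L\,\avg{|f|}+\eta B$.
\end{lemma}

\begin{proof}
By duality, $\|\avg{fX}\|_-=\avg{f\,\Xi}$, where $\Xi=\sum_{T,k}\alpha^T_kT^{-1/2}X^T_k$ for some constants with $\sum_{T,k}(\alpha^T_k)^2\le1$. We have
\[
\Xi(t)=\sum_k\int_0^th_k(t-u)\diff\xi_k(u),\qquad h_k(\tau)=\sum_T\alpha^T_kT^{-1/2}e^{-\tau/T}.
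\]
By Cauchy--Schwarz, $|h_k|^2\le\sum_{T\ge2L}T^{-1}\le1/L$. The Gram matrix of the functions $T^{-1/2}e^{-\tau/T}$ in $L^2(0,\infty)$ has entries $\sqrt{TT'}/(T+T')$. Its row sums are at most $\frac12+2\sum_{j\ge1}2^{-j/2}<6$, so $\sum_k\int h_k^2\le6$. Lemma~\ref{lem:exp} gives $\E e^{\pm\sqrt L\,\Xi(t)}\le e^{6L}$. Hence
\[
\E\big(|\Xi(t)|-8\sqrt L\big)^+\le\E e^{\sqrt L|\Xi(t)|-8L}\le2e^{-2L}\le\eta .
\]
The claim follows from $f\,\Xi\le8\sqrt L\,|f|+B(|\Xi|-8\sqrt L)^+$.
\end{proof}

\begin{proposition}\label{prop:lower}
For every policy with cost $J<\infty$, we have $\Psi\le CLJ$.
\end{proposition}

\begin{proof}
\emph{Step 1: the response of the service rates.}
For $e\in\bar E$ incident to server $v$, define the family
\[
\Gamma_e=\avg{s_eX}+x_eI_v .
\]
By the first condition in~\eqref{eq:admissible} and $\avg{X}=0$,
\begin{equation}\label{eq:capacity}
\Gamma_{0v}+\sum_wm_{wv}\Gamma_{wv}=I_v .
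\end{equation}
Since $0\le s_e\le1$, Lemma~\ref{lem:level} gives $\|\Gamma_e\|_-\le9\sqrt L\,x_e+\eta$. We may therefore split
\begin{equation}\label{eq:split}
\Gamma_e=\Gamma'_e+\Gamma''_e,\qquad\|\Gamma'_e\|_-\le9\sqrt L\,x_e,\qquad\|\Gamma''_e\|_-\le\eta .
\end{equation}

\emph{Step 2: the response of the queues.}
The policy need not assign waiting tasks to servers, so we charge them to servers in the proportions $\theta_{wv}=x_{wv}/\lambda_w$. Let
\[
P_v(t)=\sum_w\theta_{wv}m_{wv}Q_w(t),\qquad p_v=\avg{P_v},\qquad\text{so that}\quad\sum_vp_v\le KJ .
\]
Put $b_v=K+(1+p_v)/\eta$ and $\hat P_v=\min(P_v,b_v)$. Define the family $\psi_v$ by $\psi^T_{v,k}=-T^{-1}\avg{\hat P_vX^T_k}$. By Lemma~\ref{lem:level},
\begin{equation}\label{eq:psi}
\|\psi_v\|_+=\|\avg{\hat P_vX}\|_-\le8\sqrt L\,p_v+\eta b_v\le C\sqrt L\,(1+p_v).
\end{equation}

\emph{Step 3: conservation of work.}
The jumps of $\hat P_v$ and $P_v$ agree unless $P_v(t-)>b_v-K$, and they never differ by more than the size of the jump of $P_v$. The sum of the absolute jump sizes of $P_v$, weighted by their rates, is at most $1$ for arrivals and at most $K\Delta^2$ for departures. Hence the drift of $\hat P_v$, and the drift of its covariation with $\xi_k$, are respectively
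\[
\rho_v(x)-\sum_w\theta_{wv}m_{wv}\sum_{u\in V}s_{wu}+r_v\qquad\text{and}\qquad-\sum_w\theta_{wv}m_{wv}s_{wk}+r_{vk},
\]
where $|r_v|+\sum_k|r_{vk}|\le3K\Delta^2\,\ind\{P_v>b_v-K\}$. By Markov's inequality, this indicator has average at most $\eta$.

The expectation of $\hat P_v(t)X^T_k(t)$ is bounded in $t$, so the average drift of this product is zero. By the product rule,
\[
0=-\sum_w\theta_{wv}m_{wv}\Big(\sum_u\avg{s_{wu}X^T_k}+x_{wk}\Big)-\frac1T\avg{\hat P_vX^T_k}+\avg{r_vX^T_k}+\avg{r_{vk}} .
\]
Write $\omega^T_{v,k}$ for the sum of the last two terms. The identity then reads
\begin{equation}\label{eq:conserve}
\sum_w\theta_{wv}m_{wv}\sum_u\Gamma_{wu}=\psi_v+\omega_v ,
\end{equation}
and Lemma~\ref{lem:level} gives $\|\omega_v\|_-\le C\sqrt L\,\Delta^2\eta=C\sqrt L\,\eps$.

\emph{Step 4: the plan.}
For $T\ge2L$, define
\[
F_{wv}=\theta_{wv}\sum_u\Gamma'_{wu}-\Gamma'_{wv}\quad(wv\in E),\qquad F_{0v}=\psi_v-I_v-\sum_wm_{wv}F_{wv}.
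\]
These matrices are balanced because $\sum_v\theta_{wv}=1$, and $(I+RF)_v=\psi_v$. By~\eqref{eq:split}, $\|F_{wv}\|_-\le18\sqrt L\,x_{wv}$. Substituting~\eqref{eq:capacity} and~\eqref{eq:conserve} gives
\[
F_{0v}=-\Gamma_{0v}-\omega_v+\sum_wm_{wv}\Big(\theta_{wv}\sum_u\Gamma''_{wu}-\Gamma''_{wv}\Big).
\]
The last sum has norm at most $2K\Delta^2\eta=2K\eps$, so $\|F_{0v}\|_-\le C\sqrt L\,(x_{0v}+\eps)$.

Finally, put $F^T=0$ for the scales $T<2L$. These add at most $4L$ to $\|(I+RF)_v\|_+^2$. With the norms now taken over all of $\cT$, and using~\eqref{eq:psi}, we have
\[
\|F_e\|_-\le C\sqrt L\,\bar x_e\quad(e\in\bar E),\qquad\|(I+RF)_v\|_+\le C\sqrt L\,(1+p_v)\quad(v\in V).
\]
Lemma~\ref{lem:slow}, applied to $\bar x$, gives $\Psi\le CL(\Lambda+\sum_vp_v)$. This is at most $CLJ$ by~\eqref{eq:JLambda}.
\end{proof}

\subsection{Analysis of the linear response policy}\label{sec:upper}

Fix a feasible pair $(x,F)$ and write $z_v=\|(I+RF)_v\|_+$. Feasibility gives $\|(I+RF^T)_v\|\le1+\sqrt T$, so
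\begin{equation}\label{eq:zmax}
z_v\le CT_*\le C/\eps^2 .
\end{equation}
For now, $\beta\ge1$ is arbitrary, and constants do not depend on it. We put $\cF_t=\cF_0$ for $t<0$.

While $v$ serves type $w$, the process $Y_v$ drops by $m_{wv}$ at rate $1/m_{wv}$. Hence $\zeta_v$ in~\eqref{eq:noise} is a compensated jump process. Its jumps are at most $K$ in absolute value, and its predictable quadratic variation grows at rate at most
\begin{equation}\label{eq:qv}
2K\rho_v(\bar x)+K\ind\{Y_v>0\}\le3K .
\end{equation}
No two of the $\zeta_v$ jump together, so Lemma~\ref{lem:exp} applies. Define
\begin{equation}\label{eq:U}
U(t)=\int_0^t\big(I+RF(t-u)\big)\diff\zeta(u),\qquad\chi_e(t)=\big(|\delta_e(t)|-\bar x_e/2\big)^+\quad(e\in\bar E).
\end{equation}
The process $U$ is the part of the past noise that the plan has not yet removed. The process $\chi$ measures how far the requested rates exceed the allowed range.

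\begin{lemma}\label{lem:moments}
For all $t\ge0$, $e\in\bar E$ and $v\in V$,
\[
\E\big[\chi_e(t)^4\mid\cF_{t-H}\big]^{1/4}\le Ce^{-c\beta}\,\bar x_e,\qquad\E\exp\Big(\frac{|U_v(t)|}{K(1+z_v)}\Big)\le e^{C\beta}.
\]
\end{lemma}

\begin{proof}
Put $F^8=0$ and $F^{2T_*}=F^\circ$, and let $D^T=F^T-F^{T/2}$ for $T\in\cT\cup\{2T_*\}$. Then
\[
\Big(\sum_TT^{-1}\|D^T_e\|^2\Big)^{1/2}\le2\|F_e\|_-+\frac{\|F^\circ_e\|}{\sqrt{2T_*}}\le5\bar x_e ,
\]
because $F^\circ_e$ vanishes unless $e=0v$, in which case $\bar x_e\ge\eps/2$. On $(\beta T/2,\beta T)$ we have $F'=2D^T/(\beta T)$, and $F'=0$ outside $[8\beta,H]$. Therefore
\[
\int_0^\infty\|F'_e(\tau)\|^2\diff\tau\le\frac{50\bar x_e^2}{\beta},\qquad\sup_\tau\|F'_e(\tau)\|\le\frac{3\bar x_e}{\beta}.
\]
If $\bar x_e=0$, then $\chi_e=0$. Otherwise put $\gamma=\beta/(600K\bar x_e)$. Lemma~\ref{lem:exp} gives $\E[e^{\pm\gamma\delta_e(t)}\mid\cF_{t-H}]\le e^{\beta/(2400K)}$. We have $\gamma\bar x_e/2=\beta/(1200K)$ and $\chi_e^4\le24\gamma^{-4}e^{\gamma(|\delta_e|-\bar x_e/2)}$, and the first bound follows.

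The row $(I+RF(\tau))_v$ equals $I_v$ for $\tau\le8\beta$, vanishes for $\tau\ge H$, and interpolates linearly between the rows $(I+RF^T)_v$. Its norm is thus at most $1+z_v$, and the integral of its squared norm is at most $16\beta(1+z_v)^2$. Lemma~\ref{lem:exp} gives the second bound.
\end{proof}

The effect of clipping on server $v$ will be bounded by
\[
g_v(t)=\chi_{0v}(t)+\sum_wm_{wv}\Big(\chi_{wv}(t)+\frac{\bar x_{wv}}{\lambda_w}\sum_k\chi_{wk}(t)\Big).
\]
The next lemma shows that the slack of the server absorbs it. No union bound over the network is taken, which is why $N$ does not appear.

\begin{lemma}\label{lem:clip}
If $\beta=C_0L_0$ and $C_0$ is large enough, depending only on $K$, then for all $t$ and $v$,
\[
\E\sup_{0\le t'\le t}\int_{t'}^t\big(g_v(u)-\eps/8\big)\diff u\le C .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:moments}, Minkowski's inequality and the flow constraints on $\bar x$, we have $\E[g_v(u)^4\mid\cF_{u-H}]^{1/4}\le\eta_1$ with $\eta_1=Ce^{-c\beta}$. Since $H\le64\beta/\eps^2$, we can fix $C_0$ so that $\eta_1\le\eps/32$ and $H\eta_1\le1$.

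Put $g_v=0$ at negative times, and let $S_n=\int_{t-nH}^tg_v(u)\diff u$. Along any arithmetic progression of times with step $H$, the variables $g_v(u)-\E[g_v(u)\mid\cF_{u-H}]$ are martingale differences with $L^4$ norm at most $2\eta_1$. We apply Burkholder's inequality to each progression and integrate over its offset. This gives
\[
\E\big[((S_n-nH\eta_1)^+)^4\big]\le C\big(H\sqrt n\,\eta_1\big)^4 .
\]
The supremum in the lemma is at most $S_1+\sum_{n=2,4,8,\dots}(S_n-\eps nH/16)^+$. Using $(y-b)^+\le(y^+)^4/b^3$ with $b=\eps nH/32$, its expectation is at most
\[
H\eta_1+C\sum_{n=2,4,8,\dots}\frac{H\eta_1^4}{\eps^3n}\le C .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:upper}
With $C_0$ as in Lemma~\ref{lem:clip}, the linear response policy has cost at most $CL_0\Psi(x,F)$.
\end{proposition}

\begin{proof}
By Fubini's theorem, applied pathwise in~\eqref{eq:U},
\[
\diff U_v=\diff\zeta_v+\Big(\delta_{0v}+\sum_wm_{wv}\delta_{wv}\Big)\diff t .
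\]
Combine this with~\eqref{eq:noise} and $\bar x\in\cX$. While server $v$ is busy, $Y_v-U_v$ is absolutely continuous with derivative
\[
\sum_wm_{wv}\big(a_{wv}-\bar x_{wv}-\delta_{wv}\big)-\bar x_{0v}-\delta_{0v}.
\]
The matrices $F(\tau)$ are balanced, so $\sum_k\delta_{wk}=0$. Also $|\tilde\delta_{wk}-\delta_{wk}|=\chi_{wk}$, and $-\bar x_{0v}-\delta_{0v}\le\chi_{0v}-\eps/4$. By~\eqref{eq:rates}, the derivative is therefore at most $g_v-\eps/4$.

Fix $t$, and for integers $0\le i\le t$ let $A_i$ be the number of arrivals at $v$ during $(t-i-1,t-i]$. Suppose $v$ is busy at time $t$, and take the largest $i$ for which $t-i$ lies in the current busy period. Then $Y_v(t-i)\le KA_i$. Integrating from $t-i$ to $t$ gives
\begin{equation}\label{eq:lindley}
Y_v(t)\le|U_v(t)|+\max_{0\le i\le t}\Big(|U_v(t-i)|+KA_i-\frac{\eps i}8\Big)+\sup_{0\le t'\le t}\int_{t'}^t\Big(g_v(u)-\frac\eps8\Big)\diff u .
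\end{equation}
This also holds if $v$ is idle, since the right side is nonnegative.

Put $\sigma=2K(1+z_v)$. Tasks arrive at $v$ with intensity at most $2$, so $\E e^{A_i}\le e^4$. By Lemma~\ref{lem:moments} and Cauchy--Schwarz, $\E\exp((|U_v(t-i)|+KA_i)/\sigma)\le e^{C\beta}$. By Jensen's inequality, $\E|U_v(t)|\le C\beta\sigma$, and the maximum in~\eqref{eq:lindley} has expectation at most
\[
\sigma\ln\sum_{i\ge0}e^{C\beta-\eps i/(8\sigma)}\le\sigma\big(C\beta+\ln(1+8\sigma/\eps)\big).
\]
Together with~\eqref{eq:zmax} and Lemma~\ref{lem:clip}, this yields
\begin{equation}\label{eq:heavy}
\sup_t\E Y_v(t)\le CL_0(1+z_v).
\end{equation}

We use~\eqref{eq:heavy} for the at most $4K\Lambda$ servers with $\rho_v(\bar x)>1/4$. At any other server, work arrives at rate at most $2\rho_v(\bar x)\le1/2$, so the expected busy time up to $t$ is at most $2\rho_v(\bar x)t$. By~\eqref{eq:qv}, the drift of $Y_v^2$ is at most $-Y_v+2K\rho_v(\bar x)+K\ind\{Y_v>0\}$. Hence $\int_0^t\E Y_v(u)\diff u\le4K\rho_v(\bar x)t$. The number of tasks at $v$ is at most $Y_v$. Summing over $v$ and using~\eqref{eq:util} completes the proof.
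\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:combine}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The inequalities follow from Propositions~\ref{prop:lower} and~\ref{prop:upper}. The slack $\eps$ and the flow $x^\circ$ solve a linear program. The delay program is a second-order cone program with $O(|\bar E|NL_0)$ variables and a bounded feasible set. Mixing $x^\circ$ with a small amount of uniform routing gives a flow whose coordinates are positive rationals of polynomial bit size. Together with $F=0$, this is a strictly feasible point. The ellipsoid method~\cite{GLS88}, run in the affine space given by the equality constraints, then finds a feasible pair of value at most $\Psi+\Lambda\le2\Psi$ in polynomial time.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

One convex program determines the optimal delay under compatibility constraints up to logarithmic factors, for every graph, system size and subcritical load. Its solution gives a dispatching policy that competes with all policies. For server-dependent rates, minimum cuts suffice to describe the answer.

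Several questions remain. Our constants depend on the ratio $K$ of the service rates, and our service times are exponential. The approximation ratio grows with $\log(1/\eps)$, so for a fixed small system in very heavy traffic the asymptotically optimal policies of~\cite{BW05,MS04,Stolyar05} have better guarantees where they apply. Remark~\ref{rem:tight} shows that $\Psi$ does not determine $J^*$ up to a constant, but it does not exclude an efficient policy with a constant ratio. Finally, the linear response policy knows the rates and may use observations from distant servers. It would be interesting to know how much of this information is needed.

\appendix

\section{The minimum cut formula}

Throughout the appendix, $\mu_{wv}=\mu_v$.\\

\noindent
\textbf{Upper bounds.}
We use the following fact about Steiner trees~\cite{GW95}. Suppose nonnegative edge weights $y_e$ give total weight at least one to every cut that separates a given set of terminals. Then, for any nonnegative edge costs $d_e$, some tree connects the terminals at cost at most $2\sum_ed_ey_e$. By the separating hyperplane theorem, as in~\cite{CV02}, there is then a random tree that connects the terminals and contains each edge $e$ with probability at most $2y_e$.

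\begin{lemma}\label{lem:tree}
Let $x$ be a flow, and let $V'\subseteq V$ satisfy $\kappa_v(x)\ge\kappa>0$ for all $v\in V'$. For each $T\in\cT$ there is a balanced matrix $F$, with zero columns outside $V'$, such that $RF$ vanishes outside $V'\times V'$ and
\[
\|F_e\|\le C\sqrt T\,x_e\quad(e\in\bar E),\qquad\|(I+RF)_v\|\le\frac K{\kappa\sqrt T}\quad(v\in V').
\]
\end{lemma}

\begin{proof}
If $T\kappa^2\le1$, take $F=0$. Otherwise let $n=\lceil T\kappa^2\rceil\le2T\kappa^2$. Take a random tree that connects $V'\cup\{0\}$ and contains each $e$ with probability at most $2x_e/\kappa$. Follow a closed walk from $0$ that crosses each tree edge twice, and mark the first visit to each server of $V'$. Divide the marked servers, in order, into blocks of size $n$ and a remainder of size less than $n$.

For $k$ in a block, send $\mu_k/n$ units of flow from $k$ to each member of the block, along the part of the walk between the first and last marks of the block. For $k$ in the remainder, send $\mu_k$ units along the walk to its endpoint $0$. Let $F_{wv,k}$ be the net flow from $w$ to $v$, and let $F_{0v,k}$ be the net flow from $0$ to $v$ divided by $\mu_v$.

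Flow is conserved at the types, so $F$ is balanced. The entry $(RF)_{v,k}$ is the net inflow at $v$ divided by $\mu_v$. For $k\in V'$, it follows that $(I+RF)_{v,k}=\mu_k/(n\mu_v)$ if $v$ and $k$ share a block, and $(I+RF)_{v,k}=0$ otherwise. So $\|(I+RF)_v\|\le K/\sqrt n$ for $v\in V'$.

Each step of the walk is used by at most $n$ columns, each with flow at most one in absolute value. Thus $\|F_e\|\le2K\sqrt n$ on the tree, and $F_e=0$ off it. The expectation of $F$ over the random tree has the stated properties, by convexity of the norm.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{th:cut}]
For~\eqref{eq:mincut}, apply Lemma~\ref{lem:tree} at each scale with $V'=V$ and $\kappa=\min_v\kappa_v(x)$, which we may assume positive. The resulting plan has $\|F_e\|_-\le C\sqrt{L_0}\,x_e$ and $\|(I+RF)_v\|_+\le C\sqrt{L_0}/\kappa$. Lemma~\ref{lem:slow} gives $\Psi\le CL_0\Lambda/\kappa$, and Theorem~\ref{th:main} gives~\eqref{eq:mincut}.

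For~\eqref{eq:cutformula}, let $x$ attain $\Phi$. We have $\eps/2\le\kappa_v(\bar x)\le1$, so at most $CL_0$ of the classes $\{v:2^{-j-1}<\kappa_v(\bar x)\le2^{-j}\}$ are nonempty. At each scale, apply Lemma~\ref{lem:tree} to $\bar x$ and each class, and add the matrices. Different classes use different columns, so
\[
\|F_e\|_-\le CL_0\,\bar x_e,\qquad\|(I+RF)_v\|_+\le\frac{C\sqrt{L_0}}{\kappa_v(\bar x)} .
\]
Since $\kappa_v(x)\ge1-\rho_v(x)$, we have $1/\kappa_v(\bar x)\le2/\kappa_v(x)\le2+2\rho_v(x)/\kappa_v(x)$. Also $\Lambda\le\Phi$ by~\eqref{eq:util}. Lemma~\ref{lem:slow} now gives $\Psi\le CL_0^{3/2}\Phi$, and Theorem~\ref{th:main} applies.
\end{proof}

\noindent
\textbf{Lower bound.}
Fix a policy with cost $J<\infty$, and let $\avg\cdot$ and $x=\avg s$ be as in Section~\ref{sec:lower}. For $S\subseteq V\cup W$, put $Q_S=\sum_{w\in S\cap W}Q_w$.

\begin{lemma}\label{lem:cutlower}
For every $S\subseteq V\cup W$, we have $\sum_{v\in S\cap V}\rho_v(x)\le C\,(1+\avg{Q_S})\cut_x(S)$.
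\end{lemma}

\begin{proof}
Let $\lambda_S$ be the total arrival rate of the types in $S$, and $s_S(t)$ their total departure rate, so that $\avg{s_S}=\lambda_S$. By~\eqref{eq:admissible}, $s_S=\sum_{v\in S}\mu_v-d_1+d_2$, where
\[
d_1=\sum_{v\in S}\Big(\mu_vs_{0v}+\sum_{w\notin S}s_{wv}\Big),\qquad d_2=\sum_{w\in S,\ v\notin S}s_{wv}.
\]
Hence $\avg{d_1}+\avg{d_2}\le\cut_x(S)$ and $s_S\ge\lambda_S-d_1-\avg{d_2}$. For $0<r<1$, the bounded process $r^{Q_S}$ has average drift zero. This gives
\[
r\lambda_S\avg{r^{Q_S}}=\avg{s_S\,r^{Q_S}}\ge\lambda_S\avg{r^{Q_S}}-\cut_x(S).
\]
Put $q=\avg{Q_S}$ and $r=1-1/(q+2)$. By Jensen's inequality, $\avg{r^{Q_S}}\ge r^q\ge1/e$. So $\lambda_S\le e(q+2)\cut_x(S)$. The lemma follows because $\sum_{v\in S}\mu_v\rho_v(x)\le\lambda_S+\cut_x(S)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{th:cut}]
Let $V_j$ be the set of servers with $\rho_v(\bar x)>3/4$ and $2^{-j-1}<\kappa_v(\bar x)\le2^{-j}$. These servers have $\rho_v(x)\ge1/2$. The set $V_j$ can be covered by sets $S\subseteq V\cup W$ with $\cut_{\bar x}(S)\le2^{-j}$. Choose such a cover by nonempty sets with the least total size. Each of its sets meets $V_j$.

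The sets are also disjoint. Indeed, every undirected cut function satisfies
\[
\cut_{\bar x}(S\setminus S')+\cut_{\bar x}(S'\setminus S)\le\cut_{\bar x}(S)+\cut_{\bar x}(S'),
\]
so if two sets overlapped, the overlap could be removed from one of them.

Sum Lemma~\ref{lem:cutlower} over the cover and use $\cut_x\le2\cut_{\bar x}$. This gives $2^j|V_j|\le C(|V_j|+J)\le CJ$, where the last step uses~\eqref{eq:util} and~\eqref{eq:JLambda}. At most $CL_0$ of the sets $V_j$ are nonempty, and all remaining servers have $\kappa_v(\bar x)\ge1/4$. Therefore
\[
\Phi\le\sum_v\frac{\rho_v(\bar x)}{\kappa_v(\bar x)}\le4K\Lambda+CL_0J\le CL_0J .\qedhere
\]
\end{proof}

\section{Proofs of the corollaries}

On any graph, the total departure rate is at most $\sum_v\mu_v$. If $\Lambda=(1-\eps)\sum_v\mu_v$, comparison with an M/M/1 queue gives $J^*\ge(1-\eps)/\eps$. Together with~\eqref{eq:JLambda}, this yields
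\begin{equation}\label{eq:pooled}
\frac{J^*}{\Lambda}\ge\max\Big(1,\frac1{N\eps}\Big).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:regular}]
Every flow has total idleness $N(1-\lambda)$, and $x_{wv}=\lambda/D$, $x_{0v}=1-\lambda$ is a flow. So $\eps=1-\lambda$. For this flow, a set that contains all servers has cut at least $N\eps$, and a set that separates two servers has cut at least $k_G\lambda/D$. The upper bound follows from~\eqref{eq:mincut}.

For the lower bound, fix a policy with cost $J<\infty$, and now let $x=\avg s$. At least half of the servers have $x_{0v}\le2\eps$. For such a server, let $Q^v$ be the number of tasks present that are compatible with $v$, and put $\pi_n=\avg{\ind\{Q^v=n\}}$. These tasks arrive at rate at most $\Delta^2$ and leave at rate at least $1-s_{0v}$. We have $\pi_0\le x_{0v}$, and balancing the crossings between levels $n$ and $n+1$ gives $\pi_{n+1}\le\Delta^2\pi_n+x_{0v}$. Hence $\pi_0+\dots+\pi_n\le4\eps(\Delta^2+1)^n$. So $\avg{Q^v}\ge(n+1)/2$ whenever $8\eps(\Delta^2+1)^n\le1$. Since $\sum_v\avg{Q^v}\le\Delta J$, this and~\eqref{eq:pooled} prove the lower bound.
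\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:design}]
The case $N=1$ is trivial. Number the servers cyclically. Partition $[0,\Lambda]$ once into intervals of lengths $\lambda_w$ and once into intervals of lengths $(1-\eps)\mu_v$. Let $o_{wv}$ be the length of the overlap of the intervals of $w$ and $v$. At most $M+N$ overlaps are positive. For each of them, join $w$ to $v$ and to $v+1$. Send the fraction $1/(2K\mu_v)\le1/2$ of $o_{wv}$ to $v+1$ and the rest to $v$.

Each server passes on the amount $(1-\eps)/(2K)$ and receives the same amount. We thus obtain a flow with $x_{0v}=\eps$ for all $v$, and the graph has slack $\eps$. A set that separates $v$ from $v+1$ cuts, for each $w$, an edge of capacity at least $o_{wv}/(2K\mu_v)$. It also cuts an edge to the idle node. Its cut is therefore at least $(1-\eps)/(2K)+\eps\ge1/(2K)$. A set that contains all servers has cut at least $N\eps$. So $\kappa_v(x)\ge\min(1/(2K),N\eps)$ for all $v$. The claim follows from~\eqref{eq:mincut} for this graph and~\eqref{eq:pooled} for the complete bipartite graph.
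\end{proof}

\end{document}
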